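\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mm}{\mathbf{m}}

\begin{document}
\title[One point of arbitrary multiplicity]{Asymptotic postulation of general fat point schemes with one point of arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14C20; 14N05}
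\keywords{polynomial interpolation; fat point; quasi-homogeneous system; nef cone}

\begin{abstract}
We consider a point of multiplicity $m_0$ and $r\ge(2n)^n$ points of multiplicity $m$, in very general position in $\PP^n$, $n\ge3$. We prove that the corresponding class of degree $d$ on the blow-up is nef if and only if $m_0+m\le d$ and $m_0^n+rm^n\le d^n$. In $\PP^3$ this gives good postulation in all degrees $d\ge m_0+m$ outside an interval whose length is bounded independently of the multiplicities. The proof uses a degeneration to a rational curve with many nodes, each of which supplies a real parameter. We also treat several different multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

Let $P_0,\ldots,P_r$ be very general points of $\PP^n=\PP^n(\CC)$. The fat point scheme $Y=m_0P_0+\ldots+m_rP_r$ has \emph{good postulation} in degree $d$ if one of the numbers $\hh^0(\I_Y(d))$ and $\hh^1(\I_Y(d))$ is zero. Let $X$ be the blow-up of $\PP^n$ at these points, with hyperplane class $H$ and exceptional divisors $E_i$. When the degree and the multiplicities grow proportionally, the basic question is whether $dH-\sum m_iE_i$ is nef. The lines through two points and the top self-intersection give the necessary conditions
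$$m_i+m_j\le d\quad(i\ne j),\qquad \sum m_i^n\le d^n .$$
For many points of equal multiplicity, their sufficiency is the content of the conjectures of Nagata ($n=2$) and Iarrobino ($n\ge3$, \cite{Ia}), in non-strict form.

For bounded multiplicities, good postulation in large degree is a theorem of Alexander and Hirschowitz \cite{AH}. In $\PP^3$, Ballico, Brambilla, Caruso and Sala \cite{BBCS} proved it for multiplicities at most $5$ and $d\ge11$. For unbounded multiplicities the decisive progress is recent. OpenAI proved Nagata's conjecture \cite{O1}, and showed that the Seshadri constant of an ample line bundle at sufficiently many very general points is maximal \cite{O2,O3}. These proofs are explained and extended in \cite{Te,Br,It}. In particular, by \cite[Theorem 1.1]{It}, the conditions above suffice for at least $3^n$ points of \emph{equal} multiplicity in $\PP^n$. The symplectic analogue, for $n\ge3$ and balls of any sizes, is settled in \cite{O4}, but it does not imply nefness.

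The next case is that of quasi-homogeneous systems, in which one multiplicity is arbitrary. In the plane they are central to the method of Ciliberto and Miranda \cite{CM}. One can apply \cite{O3,It} to the blow-up of $\PP^n$ at $P_0$, but the number of points required then grows with the denominator of $m_0/d$. So, for a fixed $r$, these results reach only finitely many values of $m_0/d$. Our main result reaches all of them, up to the obstruction given by the lines through $P_0$.

\begin{theorem}\label{i1}
Fix integers $n\ge3$ and $r\ge(2n)^n$, and real numbers $d,m_0,m\ge0$. The class $dH-m_0E_0-m(E_1+\ldots+E_r)$ is nef on $X$ if and only if
$$m_0+m\le d\qquad\text{and}\qquad m_0^n+rm^n\le d^n.$$
\end{theorem}

In $\PP^3$ the hypothesis reads $r\ge216$. The same method applies when the other points have several different multiplicities.

\begin{theorem}\label{i2}
Fix $n\ge3$ and real numbers $m_0\ge0$ and $m_1\ge\ldots\ge m_r>0$. Assume that $m_1,\ldots,m_r$ take at most $s$ distinct values and that $d\ge n^2(s+1)m_1$. The class $dH-\sum_{i=0}^rm_iE_i$ is nef on $X$ if and only if
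$$m_0+m_1\le d\qquad\text{and}\qquad \sum_{i=0}^rm_i^n\le d^n.$$
\end{theorem}

These theorems are asymptotic. They do not determine the postulation in every degree, nor the whole nef cone of $X$.

Two ideas in the proof are taken from \cite{O1,O2,O3}, in the forms given in \cite{Te,Br,It}. The first is that a node of a curve produces a real parameter. The second is that such a parameter allows one to shorten an edge of a simplex of exponents by a prescribed amount, without changing the volume. Related arguments with exponents and with collisions go back to Dumnicki \cite{Du} and \'Evain \cite{Ev}. What we add is a way to store many parameters at distinct points of a line, and to use them to turn a truncated simplex into a simplex. The outline is the following.
\begin{itemize}
\item[a)] A curve with $M$ nodes replaces the polynomials of degree $d$ by a space of sections over $\PP^1$ which depends on $M$ free real parameters (Claim \ref{start}).
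\item[b)] One parameter shortens one edge. It also turns the conditions imposed by $P_0$ into the removal of a corner (Claim \ref{lower}).
\item[c)] At most $n-1$ further parameters absorb a corner (Claim \ref{corner}). Colliding fat points give corners too (Claim \ref{grid}).
\item[d)] No step loses volume, so we end with an interpolation problem in one variable (Sections \ref{S1} and \ref{S2}).
\end{itemize}
Section \ref{fur} contains the consequences for postulation.

\section{Preliminaries}

Throughout, $\KK$ denotes an algebraically closed field of characteristic $0$. Let $U$ be an irreducible variety, $V\subset\KK(U)$ a finite-dimensional subspace and $\mm=(m_1,\ldots,m_r)$ a list of positive real numbers. We say that $V$ \emph{admits} $\mm$ if, for general $p_1,\ldots,p_r\in U$, some non-zero $f\in V$ has multiplicity \emph{strictly greater} than $m_i$ at $p_i$ for all $i$.

This says that certain minors of an evaluation matrix vanish identically. Hence it is not affected by extending the ground field. Moreover, if it holds, then $f$ exists for all distinct smooth points $p_i$ at which the elements of $V$ are regular.

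\begin{lemma}\label{spec}
Let $\mathcal U$ be a smooth integral scheme over $\KK[[t]]$ with geometrically irreducible fibres, and let $U_0$ be the special fibre. Let $V$ be a finite-dimensional $\KK((t))$-space of rational functions on $\mathcal U$. Let $V_0$ consist of the restrictions to $U_0$ of the elements of $V$ with no pole along $U_0$. If $V$ admits $\mm$, then so does $V_0$.
\end{lemma}
\begin{proof}
The elements of $V$ with no pole along $U_0$ form a free $\KK[[t]]$-module of rank $\dim V$, and a basis of it restricts to a basis of $V_0$. General points of $U_0$ lift to sections of $\mathcal U$. The evaluation matrix at these sections reduces modulo $t$ to the evaluation matrix of $V_0$, so its rank cannot increase.
\end{proof}

We will use the following two special cases repeatedly.

\begin{remark}\label{initial}
Let $G$ be a local equation of a prime divisor $Z\subset U$. If $f=G^ju$ and $u$ has order zero along $Z$, the \emph{initial form} of $f$ is the function $w^ju|_Z$ on $Z\times\mathbb A^1$. If $V$ admits $\mm$, then so does the span of the initial forms of its elements. To see this, shrink $U$, take a basis of $V$ adapted to the order along $Z$, and apply Lemma \ref{spec} to the family $\{G=tw\}$.
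\end{remark}

For an $\RR$-divisor $F$ on a smooth projective curve $C$, let $H^0(F)$ be the space consisting of zero and of the rational functions $c$ with $\dv(c)+F\ge0$. The coefficient of $F$ at $Q$ is denoted by $F_Q$. Put $z=(z_1,\ldots,z_{n-1})$.

\begin{remark}\label{collide}
Consider a finite sum $\bigoplus_\beta H^0(F_\beta)z^\beta$, where the $F_\beta$ are $\RR$-divisors on $\PP^1$ with given coefficients at $\infty$ and at some marked points of $\mathbb A^1$. Assume that it admits $\mm$ for every choice of distinct positions of the marked points. Then it still admits $\mm$ after one marked point is merged with another one, or with $\infty$, the coefficients being added. Indeed a limit of sections of $F_\beta$ is a section of the limit divisor, and Lemma \ref{spec} applies.
\end{remark}

Let $D,N_1,\ldots,N_{n-1}$ be $\RR$-divisors of positive degree on $C$, and set
$$V(D,N)=\bigoplus_{\beta\in\NN^{n-1}}H^0(D-\beta\cdot N)\,z^\beta\subset\KK(C)[z].$$
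We call $L=\deg D$ the \emph{length}, $h_a=L/\deg N_a$ the \emph{heights}, and $Lh_1\cdots h_{n-1}$ the \emph{volume}. Only the exponents with $\sum\beta_a/h_a\le1$ contribute. For $Q\in C$, the formula
$$v_Q\Big(\sum c_\beta z^\beta\Big)=\min_\beta\big(\ord_Qc_\beta-\beta\cdot N_Q\big)$$
defines a valuation, and a polynomial $f\in\KK(C)[z]$ belongs to $V(D,N)$ if and only if $v_Q(f)\ge-D_Q$ for all $Q$.

Given $P\in C$, $g>0$ and $b=(b_1,\ldots,b_{n-1})$ with $b_a>0$, we say that $f=\sum c_\beta z^\beta\in V(D,N)$ satisfies the \emph{corner condition} $(g,b)$ at $P$ if
\begin{equation}\label{eqcorner}
\ord_Pc_\beta+(D-\beta\cdot N)_P\ \ge\ g\Big(1-\sum_a\frac{\beta_a}{b_a}\Big)\qquad\text{for all }\beta .
\end{equation}

The last lemma of this section reduces nefness to the emptiness of linear systems.

\begin{lemma}\label{nef}
Let $d,m_i$ be positive real numbers with $\sum m_i^n=d^n$. Assume that, for every integer $k>0$, no non-zero form of degree $\lfloor kd\rfloor$ has multiplicity greater than $km_i$ at each $P_i$. Then $dH-\sum m_iE_i$ is nef.
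\end{lemma}
\begin{proof}
Put $Y_k=\sum(\lfloor km_i\rfloor+1)P_i$. Since $\hh^0(\I_{Y_k}(\lfloor kd\rfloor))=0$ and $\sum m_i^n=d^n$, we have $\hh^1(\I_{Y_k}(\lfloor kd\rfloor))=O(k^{n-1})$. The value of $\hh^1$ does not increase if we raise the degree or pass to a subscheme.

Let $F=d'H-\sum m_i'E_i$ be a rational class with $d'>d$ and $0<m_i'<m_i$. For divisible $k$ we get $\hh^1(X,kF)=O(k^{n-1})$, while $\hh^j(X,kF)=0$ for $j\ge2$. By \cite[Theorem 4.1]{FKL}, a rational class is ample if all the higher asymptotic cohomology functions vanish at the rational classes in a neighbourhood of it. So every such $F$ is ample, and our class is a limit of these.
\end{proof}

\section{The basic reductions}\label{red}

In this section we fix $n\ge3$, a real number $d>0$ and an integer $q\ge4$. We put $\sigma_2=q$ and $\sigma_a=1$ for $a\ne2$. Let $x$ be the coordinate on $\mathbb A^1\subset\PP^1$. Given positive numbers $L$ and $h=(h_1,\ldots,h_{n-1})$, distinct points $Q_1,\ldots,Q_M\in\mathbb A^1$ and $\tau\in[0,1]^M$, we set
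\begin{equation}\label{data}
T=\sum_{j=1}^M\tau_j(Q_j-\infty),\qquad D=L\cdot\infty+d\,T,\qquad N_a=\frac{L}{h_a}\cdot\infty+\sigma_aT .
\end{equation}
The space $V(D,N)$ has length $L$ and heights $h$, whatever the parameters $\tau_j$ are. We consider two statements.
\begin{itemize}
\item[-] $\A(L,h,M;\mm)$: for all $\KK$, all distinct $Q_j$ and all $\tau\in[0,1]^M$, the space $V(D,N)$ admits $\mm$.
\item[-] $\B(L,h,M;g,b;\mm)$: there are real numbers $\epsilon_0,\ldots,\epsilon_{n-1}$ with the following property. For all $\KK$, all distinct $P,Q_1,\ldots,Q_M\in\mathbb A^1$ and all $\tau\in[0,1]^M$, add $\epsilon_0(P-\infty)$ to $D$ and $\epsilon_a(P-\infty)$ to $N_a$. Then the subspace of $V(D,N)$ defined by the corner condition $(g,b)$ at $P$ admits $\mm$.
\end{itemize}
We say that $\A$ holds \emph{with $\deg_{z_a}\le\eta$} if it holds for the subspaces defined by this inequality. The number $M$ can always be decreased, by setting some of the $\tau_j$ equal to zero.

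\begin{claim}\label{start}
Assume that the space of polynomials in $x,z_1,\ldots,z_{n-1}$ of degree at most $d$, and of degree at most $\eta$ in $z_1$, admits $\mm$. Then $\A(qd,h,q-2;\mm)$ holds with $\deg_{z_1}\le\eta$, where $h_a=d/\sigma_a$.
\end{claim}
\begin{proof}
Put $M=q-2$. Only finitely many exponents $\beta$ are involved, and $\lfloor y'\rfloor\le\lfloor y\rfloor$ when $y'$ is close to $y$. So the space attached to $\tau$ contains the space attached to any nearby $\tau'$. Hence we may assume that $\tau_j=i_j/e$, with integers $0<i_j<e$.

Choose further distinct points $Q_1',\ldots,Q_M'\in\mathbb A^1$, and let $C_0$ be the nodal curve obtained from $\PP^1$ by gluing $Q_j$ to $Q_j'$ for each $j$. The nodes of a curve can be smoothed independently. Thus $C_0$ is the special fibre of a projective family $\mathcal C$ over $\KK[[t]]$, with formal equation $uv=t^e$ at each node. We let $u=0$ be the branch of $C_0$ through $Q_j$. The generic fibre $C$ is smooth of genus $M$.

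Let $R_\infty$ be a section through $\infty$, and let $R_j$ be a section through the $j$-th node on which $u$ has order $i_j$. The functions $u$ and $v$ vanish to order $e$ along the two branches. Therefore the local intersection numbers of $R_j$ with the branches through $Q_j$ and $Q_j'$ are $\tau_j$ and $1-\tau_j$.

There are infinitely many choices for each $R_j$, and $C^M\to\operatorname{Pic}^M(C)$ is surjective. So we may assume that the class of
$$F=R_1+\ldots+R_M+2R_\infty$$
is general of degree $q=M+2$. A general divisor of degree $M+3$ embeds $C$ in $\PP^3$ (\cite[IV.6.1]{Ha}), and the projection from a general point of the curve is birational onto its image. Hence $|F|$ has no base points and maps $C$ birationally onto a plane curve of degree $q$. Using a basis $1,x,z_2$ of $H^0(F)$, we write this curve as $G(x,z_2)=0$.

Now we take initial forms along $G$. Let $f=G^jf_1$ have degree at most $d$, and let $z^\gamma$ be a monomial not involving $z_2$. The coefficient of $z^\gamma$ in $f_1$ is a polynomial in $x,z_2$ of degree at most $d-qj-|\gamma|$. It restricts to an element of $H^0((d-qj-|\gamma|)F)$. After renaming $w$ as $z_2$, Remark \ref{initial} shows that the space
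$$\bigoplus_{\beta_1\le\eta}H^0\big(C,(d-\beta\cdot\sigma)F\big)z^\beta$$
admits $\mm$.

Let $c\in H^0(C,\lambda F)$ have order zero along $C_0$. Then $\dv(c)+\lambda F$ is an effective horizontal divisor on $\mathcal C$. Intersecting it locally with each branch of $C_0$, we see that the reduction of $c$ is a section of
$$\lambda\Big(\sum_j\tau_jQ_j+\sum_j(1-\tau_j)Q_j'+2\cdot\infty\Big)$$
on $\PP^1$. We apply Lemma \ref{spec}, and then merge all the $Q_j'$ with $\infty$ by Remark \ref{collide}. This replaces $F$ by $q\cdot\infty+T$, which gives the divisors \eqref{data}.
\end{proof}

The volume in Claim \ref{start} is $d^n$. The next claim changes the heights and preserves the volume.

\begin{claim}\label{lower}
Assume $\A(L,h,M;\mm)$ with $M\ge1$. Fix an index $a$ with $L\ge Mh_a$ and a real number $\kappa\ge1$. Put $h_a'=h_a/\kappa$ and $h_k'=h_k$ for $k\ne a$.
\begin{enumerate}
\item[(i)] The statement $\A(\kappa L,h',M-1;\mm)$ is true.
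\item[(ii)] Suppose that $\kappa>1$ and that the assumption holds with $\deg_{z_a}\le h_a'$. Put $\mu=1-1/\kappa$. Then $\B(\kappa L,h',M-1;\mu^2\kappa L,b;\mm)$ is true, where $b_a=h_a'$ and $b_k=\mu h_k$ for $k\ne a$.
\end{enumerate}
\end{claim}
\begin{proof}
Write $P=Q_M$ and $\delta=(\kappa-1)L/h_a$. Since $\sigma_a\ge1$, we can fix $\tau_M\in[0,1]$ so that $e=\sigma_a\tau_M+\delta$ is an integer. This choice does not depend on the other parameters, which stay free. Set
\begin{equation}\label{phi}
\varphi=(x-P)^{-e}\prod_{j<M}(x-Q_j)^{-\lfloor\sigma_a\tau_j\rfloor}.
\end{equation}
The divisor $\dv(\varphi)+N_a$ has degree $L/h_a\ge M$. Its coefficient at $P$ is $-\delta$, and its coefficients at $Q_1,\ldots,Q_{M-1}$ lie in $[0,1)$. So its coefficient at $\infty$ is non-negative. Putting $\Delta=\delta P$ and $G=z_a-\varphi$, we get $v_Q(G)=-(N_a+\Delta)_Q$ for all $Q$.

Let $f=G^ju\in V(D,N)$, with $u$ not divisible by $G$. Let $c\,z_a^lz^\gamma$ be a non-zero term of $u$, where $\gamma_a=0$. Since the $v_Q$ are valuations,
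$$c\in H^0\big(D-j(N_a+\Delta)-lN_a-\gamma\cdot N\big).$$
This divisor has non-negative degree, that is,
$$l\le\lambda:=h_a\Big(1-\sum_k\frac{\gamma_k}{h_k}\Big)-\kappa j .$$
The term contributes $c\,\varphi^lw^jz^\gamma$ to the initial form of $f$. As $\varphi\in H^0(N_a+\Delta)$, we have
\begin{equation}\label{gain}
c\,\varphi^l\in H^0\big(D'-jN_a'-\gamma\cdot N'-(\lambda-l)\Delta\big),
\end{equation}
where
$$D'=D+h_a\Delta,\qquad N_a'=N_a+(1+\kappa)\Delta,\qquad N_k'=N_k+\frac{h_a}{h_k}\Delta\quad(k\ne a).$$
We rename $w$ as $z_a$. By Remark \ref{initial}, the space $V(D',N')$ admits $\mm$. It has length $\kappa L$ and heights $h'$, and the coefficients at $Q_1,\ldots,Q_{M-1}$ are unchanged. Merging $P$ with $\infty$ we obtain (i).

In case (ii) we keep the point $P$. We also know that $l\le h_a'-j$. Since $h_a-h_a'=\mu h_a$, it follows that
$$(\lambda-l)\delta\ \ge\ (\lambda-h_a'+j)\delta\ =\ \mu h_a\delta\Big(1-\frac{j}{h_a'}-\sum_k\frac{\gamma_k}{\mu h_k}\Big).$$
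Now $\mu h_a\delta=\mu^2\kappa L$, so by \eqref{gain} all the initial forms satisfy the required corner condition.
\end{proof}

We now show that a corner can be traded for a decrease of the length. The volume drops by exactly $gb_1\cdots b_{n-1}$.

\begin{claim}\label{corner}
Assume $\B(L,h,M;g,b;\mm)$, with $g<L$ and $b_a\le h_a$ for all $a$. Let $p$ be the number of indices with $b_a<h_a$. If $p>0$, assume also that $M\ge p$ and that $L-g\ge Mh_a$ for all $a$. Then $\A(L',h,M-p;\mm)$ is true, where
$$L'=L-g\prod_a\frac{b_a}{h_a}.$$
\end{claim}
\begin{proof}
We use induction on $p$. If $p=0$, then \eqref{eqcorner} shows that our subspace lies in the space defined by the divisors $D-gP$ and $N_a-(g/h_a)P$. This space has length $L-g$ and heights $h$, and we merge $P$ with $\infty$.

If $p>0$, fix $a$ with $b_a<h_a$. It is enough to prove $\B(L,h,M-1;g',b';\mm)$, where $g'=gb_a/h_a$, $b_a'=h_a$ and $b_k'=b_k$ for $k\ne a$.

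The subspace defined by the corner condition is a sum of the type considered in Remark \ref{collide}. So we may merge $Q_M$ with $P$, and \eqref{eqcorner} remains valid for the new divisors. The coefficient of $N_a$ at $P$ becomes $N_{a,P}=\epsilon_a+\sigma_a\tau_M$. We fix $\tau_M$ so that
$$e=N_{a,P}-g/h_a$$
is an integer, and we define $\varphi$ by \eqref{phi}. The coefficient of $\dv(\varphi)+N_a$ at $P$ is now $g/h_a$. Its coefficient at $\infty$ is non-negative, because $(L-g)/h_a\ge M$. Thus $\varphi\in H^0(N_a)$, and $G=z_a-\varphi$ satisfies $v_Q(G)=-N_{a,Q}$ for all $Q$.

Consider the further valuation
$$v'\Big(\sum c_\beta z^\beta\Big)=\min_\beta\Big(\ord_Pc_\beta-\beta\cdot N_P+g\sum_k\frac{\beta_k}{b_k}\Big).$$
The corner condition says that $v'(f)\ge g-D_P$. Since $b_a<h_a$, we have $v'(G)=g/h_a-N_{a,P}$.

Let $f=G^ju$ belong to our subspace, with $u$ not divisible by $G$. Let $c\,z_a^lz^\gamma$ be a non-zero term of $u$, where $\gamma_a=0$. Put $F=D-jN_a-\gamma\cdot N$. The valuations $v_Q$ give $c\in H^0(F-lN_a)$, so that $c\,\varphi^l\in H^0(F)$ and
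$$y:=\ord_Pc+(F-lN_a)_P\ge0 .$$
The valuation $v'$ gives
$$y+\frac{gl}{b_a}\ \ge\ g\Big(1-\frac{j}{h_a}-\sum_k\frac{\gamma_k}{b_k}\Big).$$
Combining these two inequalities we get
$$\ord_P(c\,\varphi^l)+F_P\ =\ y+\frac{gl}{h_a}\ \ge\ \frac{b_a}{h_a}\Big(y+\frac{gl}{b_a}\Big)\ \ge\ g'\Big(1-\frac{j}{h_a}-\sum_k\frac{\gamma_k}{b_k}\Big).$$
Hence, after renaming $w$ as $z_a$, the initial form of $f$ lies in $V(D,N)$ and satisfies the corner condition $(g',b')$. We conclude by Remark \ref{initial}.
\end{proof}

The following claim is the standard collision of fat points on a grid (compare \cite{Ev}). It uses no parameters. We write $m^K$ for the entry $m$ repeated $K$ times in a list.

\begin{claim}\label{grid}
Let $K=k_0k_1\cdots k_{n-1}$, with positive integers $k_a$. Then $\A(L,h,M;(m^K,\mm))$ implies $\B(L,h,M;k_0m,b;\mm)$, where $b_a=k_am$.
\end{claim}
\begin{proof}
Take $\epsilon_0=\ldots=\epsilon_{n-1}=0$, so that the elements of $V=V(D,N)$ are regular near $(P,0)$. Fix general points for the entries of $\mm$. Put $\omega_a=K/k_a$, and place the other $K$ points at
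$$(P+t^{\omega_0}\xi_0,\ t^{\omega_1}\xi_1,\ldots,t^{\omega_{n-1}}\xi_{n-1}),\qquad \xi_a\in\{1,\ldots,k_a\}.$$
There is $f_t\in V\otimes\KK[[t]]$ with the prescribed multiplicities and with $f_0\neq0$. The function $f_0$ keeps the multiplicities at the fixed points. Let $\omega$ be its order at $(P,0)$ for the weights $\omega_a$.

The lowest coefficient in $t$ of $f_t(P+t^{\omega_0}\xi_0,t^{\omega_1}\xi_1,\ldots)$ is a non-zero polynomial $\Phi(\xi)$ of weighted degree at most $\omega$. It has multiplicity greater than $m$ at each point of the grid. Put $\pi_a=\prod_{i=1}^{k_a}(\xi_a-i)$ and write $\Phi=\sum\Phi_\gamma\pi^\gamma$, with $\deg_{\xi_a}\Phi_\gamma<k_a$. A non-zero $\Phi_\gamma$ does not vanish on the whole grid, so only terms with $|\gamma|>m$ occur. The leading monomials of these terms are distinct, and hence $\omega>Km$. This implies \eqref{eqcorner} for $f_0$.
\end{proof}

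\begin{claim}\label{end}
The statement $\A(Km,(m,\ldots,m),M;m^K)$ is false.
\end{claim}
\begin{proof}
Take $\tau=0$ and put the $K$ points on the line $z=0$. If $\sum c_\beta z^\beta$ has multiplicity greater than $m$ at these points, then $c_\beta$ is a polynomial of degree at most $K(m-|\beta|)$ with $K$ zeros of order greater than $m-|\beta|$. So $c_\beta=0$ for all $\beta$.
\end{proof}

\section{The proof of Theorem \ref{i1}}\label{S1}

We first remove the point $P_0$. We take it to be the point at infinity of the $z_1$-axis. A form of degree at most $d$ with multiplicity at least $m_0$ at $P_0$ then gives an element of
$$W(d,m_0)=\{f\in\KK[x,z]:\ \deg f\le d,\ \deg_{z_1}f\le d-m_0\}.$$

\begin{proposition}\label{first}
Fix an integer $q\ge4$ and real numbers $m_0\ge0$, $\ell>0$ with $m_0+\ell\le d$ and $q\ell\le d$. If $W(d,m_0)$ admits $\mm$, then $\A(L,(\ell,\ldots,\ell),M;\mm)$ is true for
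$$L=\frac{d^n-m_0^n}{\ell^{\,n-1}},\qquad M=q-2n,$$
provided that $q\ge2n$.
\end{proposition}
\begin{proof}
Claim \ref{start} gives a statement $\A$ with length $qd$, volume $d^n$ and $q-2$ parameters, which holds with $\deg_{z_1}\le d-m_0$.

Assume that $m_0>0$. We apply Claim \ref{lower}(ii) with $a=1$ and $\kappa=d/(d-m_0)$, so that $\mu=m_0/d$. The new length is $\kappa qd$ and the corner has $g=\mu^2\kappa qd$. Since
$$\kappa qd-g=(1+\mu)qd\ge qd$$
and all the heights are at most $d$, Claim \ref{corner} applies with $p=n-2$. It gives a statement $\A$ with length $\kappa qd(1-\mu^n)\ge qd$ and heights $(d-m_0,d/q,d,\ldots,d)$. The volume is $d^n-m_0^n$, and we have used $n-1$ parameters. If $m_0=0$, we have this statement from the start.

All the heights are at least $\ell$. We lower them to $\ell$ by applying Claim \ref{lower}(i) to each index. This is allowed because the length does not decrease and the heights do not increase. It uses $n-1$ further parameters and preserves the volume.
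\end{proof}

\begin{corollary}\label{empty1}
Let $m_0\ge0$ and $m>0$ satisfy $m_0+m\le d$, $2nm\le d$ and $m_0^n+rm^n=d^n$. Then $W(d,m_0)$ does not admit the list consisting of $r$ copies of $m$.
\end{corollary}
\begin{proof}
Otherwise Proposition \ref{first}, with $q=2n$ and $\ell=m$, contradicts Claim \ref{end}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{i1}]
A nef class has non-negative top self-intersection and non-negative degree on the line $P_0P_1$. So the two conditions are necessary.

Conversely, we may assume $d=1$. The pairs $(m_0,m)$ of non-negative numbers satisfying the two conditions form a compact convex set, and it is enough to prove nefness at its extreme points. The points $(0,0)$ and $(1,0)$ give the nef classes $H$ and $H-E_0$. Any other extreme point has $m>0$ and $m_0^n+rm^n=1$. Then $2nm\le1$, because $r\ge(2n)^n$.

We apply Corollary \ref{empty1} to $(k,km_0,km)$ for every integer $k>0$. As the points are very general, the hypothesis of Lemma \ref{nef} holds, where $P_0$ is omitted if $m_0=0$. Hence the class is nef.
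\end{proof}

\section{The proof of Theorem \ref{i2}}\label{S2}

\begin{proposition}\label{empty2}
Let $s\ge2$, and let $m_1\ge\ldots\ge m_r>0$ take at most $s$ distinct values. Assume that $m_0\ge0$, $m_0+m_1\le d$, $n^2s\,m_1\le d$ and $\sum_{i=0}^rm_i^n=d^n$. Then $W(d,m_0)$ does not admit $(m_1,\ldots,m_r)$.
\end{proposition}
\begin{proof}
Assume the contrary, and apply Proposition \ref{first} with $q=n^2s$ and $\ell=m_1$. We get a statement $\A$ with all heights equal to $\ell$, with $n^2s-2n\ge sn(n-1)$ parameters, and with length
$$L\ \ge\ \frac{d^n-(d-\ell)^n}{\ell^{\,n-1}}\ \ge\ \Big(\frac d\ell\Big)^{n-1}\ell\ \ge\ q^{n-1}\ell .$$
Its volume is the sum of the $n$-th powers of the entries of the list. This property will be preserved at each step.

We divide the list into at most $s$ groups of equal entries. A group of $K$ entries equal to $m$ is \emph{light} if $Km^n<n\ell^n$, and \emph{heavy} otherwise. The total volume is at least $q^{n-1}\ell^n>sn\ell^n$, so there is a heavy group.

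First we remove the light groups, keeping all the heights equal to $\ell$. For such a group put $k=\lfloor\ell/m\rfloor$, so that $\ell/2<km\le\ell$, and write
$$K=\sum_{j=0}^{n-1}c_jk^j,\qquad c_j\in\NN,\qquad c_j<k\ \text{ for }j\le n-2 .$$
For each $j$ with $c_j>0$ we apply Claim \ref{grid} to $c_jk^j$ of the points. Here $k_0=c_j$, while $j$ of the other $k_a$ equal $k$ and the rest equal $1$. We obtain a corner with $b_a\le\ell$ and $g=c_jm$. If $j\le n-2$, then $g\le\ell$. If $j=n-1$, then
$$g\le\frac{Km^n}{(km)^{n-1}}<n2^{n-1}\ell .$$
While the light groups are being removed, the length is at least $(q^{n-1}-sn)\ell$. Since $q\ge2n^2$ and $n\ge3$, both $n2^{n-1}$ and $sn+q$ are at most $q^{n-1}/2$. Hence the length exceeds $g$ by at least $q\ell$, and Claim \ref{corner} applies. It decreases the volume by $c_jk^jm^n$ and uses at most $n-1$ parameters. Thus each light group is removed with at most $n(n-1)$ parameters.

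Now we treat the heavy groups, in decreasing order of multiplicity. Suppose that $p\ge1$ of them remain, and that the first consists of $K$ entries equal to $m$. The heights lie between $m$ and $\ell$, and at least $(n-1)p$ parameters are left. We keep exactly $(n-1)p$ of them. The volume is at least $pn\ell^n$, so the length is at least $pn\ell$. Hence we can lower all the heights to $m$ by Claim \ref{lower}(i), using $n-1$ parameters.

If $p>1$, the length is now greater than $Km$. We remove the group by Claim \ref{grid} with $k_0=K$, followed by the case $b=h$ of Claim \ref{corner}, and we repeat the step. If $p=1$, the length equals $Km$, and this contradicts Claim \ref{end}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{i2}]
The conditions are necessary, as before. Assume that they hold. If $\sum m_i^n<d^n$, we add $K$ very general points of multiplicity $((d^n-\sum m_i^n)/K)^{1/n}$, with $K$ so large that this number is at most $m_r$. Nefness of the new class implies nefness of the old one. So we may assume that $\sum m_i^n=d^n$, with at most $s+1$ distinct values among the $m_i$, $i\ge1$. We apply Proposition \ref{empty2} to all the positive integral multiples of these data, and we conclude by Lemma \ref{nef}.
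\end{proof}

\section{Further remarks}\label{fur}

Theorem \ref{i1} has the following consequence for the original interpolation problem.

\begin{corollary}\label{post}
Fix positive integers $n\ge3$, $r\ge(2n)^n$, $m_0$, $m$ and $d\ge m_0+m$. Let $Y\subset\PP^n$ be a general union of one point of multiplicity $m_0$ and $r$ points of multiplicity $m$.
\begin{enumerate}
\item[(a)] If $d^n<m_0^n+rm^n$, then $\hh^0(\I_Y(d))=0$.
\item[(b)] If $d\ge m_0+m+n-3$ and $(d+n+1)^n>(m_0+n-1)^n+r(m+n-1)^n$, then $\hh^1(\I_Y(d))=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), apply Corollary \ref{empty1} to the real number $m'\in(0,m)$ with $m_0^n+r(m')^n=d^n$. For (b), Theorem \ref{i1} shows that $dH-m_0E_0-m\sum_{i\ge1}E_i-K_X$ is nef and big. The Kawamata--Viehweg theorem gives the vanishing for very general points, and semicontinuity gives it for general points.
\end{proof}

Take $n=3$ and $r\ge216$, and put $\rho=(m_0^3+rm^3)^{1/3}$. By Corollary \ref{post} and Minkowski's inequality, $Y$ has good postulation in every degree $d\ge m_0+m$ outside the interval
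$$\rho\le d\le\rho+2(r+1)^{1/3}-4 .$$
Theorem \ref{i2} gives analogous statements for several multiplicities.

Our argument controls volumes and not exact numbers of sections, so it does not decide the degrees inside this interval. It also spends new parameters on each distinct multiplicity. This is why the bound in Theorem \ref{i2} depends on $s$.

\end{document}
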